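\documentclass[aps,pra,onecolumn,notitlepage,amssymb]{revtex4-1}
\usepackage{amsmath,braket,bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal blockade of phonon hopping in trapped ions in the presence of many local phonons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sideband drive blocks phonon hopping in an ion chain through the Jaynes--Cummings (JC) ladder, but this blockade weakens with the phonon number and disturbs the illuminated ion. We construct phase-modulated sideband sequences that block hopping for every state with up to $N$ phonons and restore the blocked mode with infidelity $O(\ln^6\!N/N)$. The sideband coupling $g$ needs to grow only as $\sqrt N$, whereas pinning a Fock state at all times requires $N^{3/2}$. For a hopping rate $\kappa$ and a small tolerated fraction $\delta$ of escaping phonons, the sequences hold $N\simeq\delta g^2/(4\kappa^2)$ phonons, and no sideband drive on the blocked ion can hold more. The results are analytical and asymptotic in $N$.
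\end{abstract}

\maketitle

\section*{Introduction}

The radial vibrations of widely spaced trapped ions form a lattice of bosonic modes coupled by the Coulomb force. Their quanta, the local phonons, have been proposed for simulating Hubbard models \cite{porras} and for boson sampling \cite{shen}. Both applications call for many phonons. The Coulomb coupling is always on, however, and hopping during preparation and readout remains a concern in recent experiments \cite{yuri}.

One remedy is phonon blockade, in which a sideband drive shifts one ion out of resonance with the others. It was observed with one phonon by Debnath \textit{et al.}\ \cite{debnath} and with two by Ohira \textit{et al.}\ \cite{source}, and was then extended to polaritons \cite{polariton}. The shift decreases as the JC ladder is climbed, and the illuminated ion undergoes Rabi flopping. Reference \cite{source} raised the question of whether arbitrary superpositions of Fock states could be confined.

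A second remedy is to reverse the hopping with phase shifts. Resonant $2\pi$ pulses do this for occupations 0 and 1 only \cite{dd}. Dispersive pulses \cite{shen} act on higher occupations, but they are slow and only approximately linear. Modulating the trap potential at individual sites works for any occupation \cite{nishi}, but it requires a control that sideband lasers do not provide. For an isolated mode, JC pulses allow universal control \cite{huang}, and quantum signal processing (QSP) \cite{low,gilyen} has been used to design number-dependent gates \cite{fong,majumdar}. Most recently, Ryan \textit{et al.}\ \cite{ryan} derived a speed limit for parity mapping and approached it numerically for up to five phonons. These single-mode results do not control the hopping that occurs during a pulse, whose strength grows in proportion to the phonon number.

In this paper, we determine how many phonons a sideband drive of given strength can block. We show that (1) resonant pulses can shift all rungs of the ladder equally while hopping is present, (2) this shift blocks and restores every state with up to $N$ phonons at a coupling $g\propto\sqrt N$, and (3) the resulting leakage is the smallest possible, including its leading constant.

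\section*{Phonon blockade}

We use the Lamb--Dicke, rotating-wave model of Refs.\ \cite{debnath,source} and let the drive depend on time. With $\hbar=1$ and a set $I$ of $r$ illuminated ions,
\begin{equation}
H(t)=H_0+\sum_{j\in I}\bigl[a_j^\dagger S_j(t)+a_jS_j^\dagger(t)+K_j(t)\bigr],
\qquad H_0=\sum_{j,k}h_{jk}a_j^\dagger a_k ,
\label{H}
\end{equation}
\begin{equation}
S_j=u_j^{\rm r}(t)\,\sigma_j^-+u_j^{\rm b}(t)\,\sigma_j^+,\qquad |u_j^{\rm r}|+|u_j^{\rm b}|\le g .
\label{S}
\end{equation}
Here $2g$ is the available sideband Rabi frequency. The term $K_j$ acts on the internal state only and describes detunings and carrier pulses of any strength. All controls are piecewise continuous.

The off-diagonal elements of $h$ are $\kappa_{jk}/2$, where $\kappa_{jk}$ is a hopping rate. Ion 1 is the ion to be blocked, and the rotating frame is chosen so that
\begin{equation}
h=\begin{pmatrix}0&\bm v^\dagger\\ \bm v&h_\perp\end{pmatrix},\qquad
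J=\frac\kappa2=|\bm v|>0,\qquad \nu=\|h\|\ge J .
\end{equation}
For two identical ions, $\kappa=\kappa_{12}$ and $h_\perp=0$. We write $n_j=a_j^\dagger a_j$. The space $\mathcal H_N$ consists of states with all illuminated ions in $\ket\dn$ and at most $N$ phonons in total, and $\Pi$ projects onto it. The letter $C$ denotes absolute constants, which may change from line to line.

A constant resonant drive gives the energies $\pm g\sqrt n$, so the $n$th rung is shifted by about $g/(2\sqrt n)$. The hopping matrix element out of $\ket{n,n}$ is about $\kappa n/2$. This suggests that pinning $\ket{n,n}$, as was done for $n=1$ in Ref.\ \cite{source}, requires $g\gtrsim\kappa n^{3/2}$. Theorem 4 confirms this for every drive.

To go further, we ask for two properties over a blockade time $T$. First, the mode of Ion 1 must be \emph{restored} at time $T$ up to a known phase-space rotation, whatever the initial state in $\mathcal H_N$. Second, only a small fraction of its phonons may escape in the meantime. We measure this by the \emph{leakage}
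\begin{equation}
\delta=\frac1N\sup_{0\le t\le T}\max\Bigl\{\bigl\langle|n_1-N|\bigr\rangle_t,\ \Bigl\langle\sum_{j\ge2}n_j\Bigr\rangle_t\Bigr\}
\label{leak}
\end{equation}
for the initial state $\ket{\dn}\ket{N,0,\dots,0}$. For a randomized drive, expectation values include the average $\E$ over the drive.

\section*{Results}

\subsection*{Equalizing the JC ladder of a single ion}

We begin with one ion, $H_0=K=0$, and $S=u(t)\sigma^-$. In the doublet $(\ket{\dn,n},\ket{\up,n-1})$, the propagator $R(t,x)$ obeys
\begin{equation}
i\,\partial_tR=x\begin{pmatrix}0&u\\u^*&0\end{pmatrix}R,\qquad x=\sqrt n .
\label{R}
\end{equation}
Let $s_x,s_y,s_z$ be the Pauli matrices of the doublet. The laser phase selects a rotation axis in the $xy$ plane. A uniform frequency shift corresponds to a rotation about $z$ by an angle proportional to $x^2$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $\theta>0$, $Y\ge1$, and $0<\epsilon\le1/2$. There is a sequence of resonant pulses with $|u|=g$ and total duration $\tau$ such that}
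\begin{equation}
g\tau\le\sqrt\theta\,\bigl[2Y+C\ln(2Y/\epsilon)\bigr],\qquad
\bigl\|R(\tau,x)-e^{-i\theta x^2s_z}\bigr\|\le\epsilon\quad(0\le x\le Y/\sqrt\theta).
\label{lemma}
\end{equation}

\noindent\textit{Proof.} Put $y=\sqrt\theta\,x$. We factor the target into four rotations about $x$ or $y$, only one of which is long, and synthesize each by QSP.

\textit{(i) Factorization.} Define
\begin{equation}
A_\pm=\cos y^2\pm i\sin y^2\tanh y,\qquad B_\pm=\cos y^2\pm i\sin y^2\coth y .
\end{equation}
These functions are holomorphic for $|{\rm Im}\,y|\le1/4$, equal 1 at $y=0$, and have no real zeros. For real $y$, let $\vartheta_A$ and $\vartheta_B$ be the continuous arguments of $A_+$ and $B_+$ that vanish at $y=0$. Define four real odd functions by
\begin{equation}
f_0=\arctan(\tanh y),\quad f_1=\frac{\vartheta_A+\vartheta_B}2,\quad
e^{-if_2}=|A_+|\cos f_0+i|B_+|\sin f_0,\quad f_3=\frac{\vartheta_A-\vartheta_B}2 .
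\end{equation}
The expression for $e^{-if_2}$ has modulus one because $\tan f_0=\tanh y$. We claim that
\begin{equation}
e^{-iy^2s_z}=e^{-if_3s_x}e^{-if_2s_y}e^{-if_1s_x}e^{-if_0s_y}.
\label{euler}
\end{equation}
To check this, use the quaternion units $(\mathbf i,\mathbf j,\mathbf k)=-i(s_x,s_y,s_z)$. Then
\begin{align}
e^{\mathbf ky^2}e^{-\mathbf jf_0}&=\cos f_0\,(\cos y^2+\mathbf i\sin y^2\tanh y)-\sin f_0\,(\cos y^2-\mathbf i\sin y^2\coth y)\,\mathbf j,\nonumber\\
e^{\mathbf if_3}e^{\mathbf jf_2}e^{\mathbf if_1}&=\cos f_2\,e^{\mathbf i(f_3+f_1)}+\sin f_2\,e^{\mathbf i(f_3-f_1)}\,\mathbf j,
\end{align}
and the right-hand sides agree.

For $|{\rm Im}\,y|\le1/4$ and ${\rm Re}\,y\to+\infty$, both $\tanh y$ and $\coth y$ are $1+O(e^{-2{\rm Re}\,y})$, while $|e^{\mp iy^2}\sin y^2|\le e^{{\rm Re}\,y}$. Hence $A_\pm$ and $B_\pm$ are $e^{\pm iy^2}[1+O(e^{-{\rm Re}\,y})]$. The reflection $y\to-y$ exchanges the labels $\pm$. By compactness, none of the four functions vanishes in some strip $|{\rm Im}\,y|\le c$, with $c>0$ an absolute constant.

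It follows that $\vartheta_A=(2i)^{-1}\ln(A_+/A_-)$ and $|A_+|=(A_+A_-)^{1/2}$ extend holomorphically to this strip, and likewise for $B$. The extensions of $|A_+|$ and $|B_+|$ are bounded, and $\vartheta_{A,B}=y^2+O(1)$ for ${\rm Re}\,y\ge0$. The functions $\cos f_0=\cosh y/\sqrt{\cosh2y}$ and $\sin f_0=\sinh y/\sqrt{\cosh2y}$ are also holomorphic and bounded there. Each $f=f_j$ therefore satisfies
\begin{equation}
|e^{-if(y)}|\le Ce^{2\lambda c|{\rm Re}\,y|}\qquad(|{\rm Im}\,y|\le c),
\label{strip}
\end{equation}
with $\lambda=1$ for $f_1$ and $\lambda=0$ for the other three.

\textit{(ii) Fourier approximation.} Set $\ell=\ln(512/\epsilon^2)$, $Y'=Y+\sqrt\ell$, and
\begin{equation}
w(y)=\pi^{-1/2}\int_{-Y'}^{Y'}e^{-(y-s)^2}ds .
\end{equation}
The translates of $w$ by multiples of $2Y'$ sum to one, and $w\ge1-e^{-\ell}$ on $[-Y,Y]$. The $2Y'$-periodization of $we^{-if}$ thus has modulus at most one and is within $2e^{-\ell}$ of $e^{-if}$ on $[-Y,Y]$. Its Fourier coefficients are
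\begin{equation}
c_l=\frac1{2Y'}\int_{-\infty}^\infty w(y)e^{-if(y)}e^{-ik_ly}dy,\qquad k_l=\frac{\pi l}{Y'} .
\end{equation}
They are real because $w$ is even and $f$ is odd. We shift the contour by $\pm ic$ and use $|w(y\pm ic)|\le e^{c^2}w(y)$ with Eq.\ (\ref{strip}). This gives $|c_l|\le Ce^{-c(|k_l|-2\lambda Y')}$.

The terms with $|k_l|>B$ therefore sum to at most $CY'e^{-c(B-2\lambda Y')}$, which is below $e^{-\ell}$ for some $B\le2\lambda Y+C\ln(2Y/\epsilon)$. Dropping them and dividing by $1+e^{-\ell}$, we obtain
\begin{equation}
\Lambda(\varphi)=\sum_{|l|\le l_0}c_l'e^{2il\varphi},\qquad \varphi=\frac{\pi y}{2Y'},\qquad l_0\le\frac{BY'}\pi ,
\end{equation}
with real coefficients. It satisfies $|\Lambda|\le1$ for all real $\varphi$, and $|\Lambda-e^{-if}|\le4e^{-\ell}$ for $|y|\le Y$.

\textit{(iii) Pulses.} We use the following QSP theorem (Ref.\ \cite{gilyen}, Theorems 3 and 5; see also Ref.\ \cite{low}). Let $P_1$ and $P_2$ be real polynomials of degrees at most $d$ and $d-1$, with the parities of $d$ and $d-1$, and with $P_1(z)^2+(1-z^2)P_2(z)^2\le1$ on $[-1,1]$. Then there are phases for which $V(\varphi)=e^{i\phi_0s_z}\prod_{k=1}^d(e^{i\varphi s_x}e^{i\phi_ks_z})$ obeys
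\begin{equation}
\bra+V(\varphi)\ket+=P_1(\cos\varphi)+i\sin\varphi\,P_2(\cos\varphi)\qquad(0\le\varphi\le\pi),
\end{equation}
where $s_x\ket+=\ket+$. The function $\Lambda$ has this form with $d=2l_0$. Since $V\in SU(2)$,
\begin{equation}
\|V-e^{-ifs_x}\|^2=2-2\,{\rm Re}(e^{if}\Lambda)\le8e^{-\ell}\qquad(0\le y\le Y).
\end{equation}
As $f(0)=0$, the matrix $V(0)^\dagger V(\varphi)$ is within $2\sqrt8\,e^{-\ell/2}=\epsilon/4$ of $e^{-ifs_x}$. It is a product of $2l_0$ rotations about axes in the $xy$ plane, each a resonant pulse of duration $\pi\sqrt\theta/(2gY')$. The total duration is at most $\sqrt\theta B/g$. A common laser phase of $\pi/2$ turns $s_x$ into $s_y$. Adding the durations and errors of the four factors in Eq.\ (\ref{euler}) gives Eq.\ (\ref{lemma}). \done

\subsection*{Shifting the local modes in the presence of hopping}

We next turn the hopping on. The target Hamiltonian is $H_\chi=H_0+\sum_{j\in I}\chi_jn_j$.

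\medskip\noindent\textbf{Theorem 1.} \textit{Let $\chi,T>0$, $0\le\chi_j\le\chi$, and $0<\eta\le1/2$. Suppose that $N$ exceeds a threshold depending only on $\eta$ and $\chi T$, and that}
\begin{equation}
g\ge\frac{2\chi\sqrt{N+1}}{1-\eta}.
\label{gcond}
\end{equation}
\textit{Then there is a sequence of sideband pulses with random signs and $K_j=0$ whose propagator $U$ satisfies, for every normalized $\psi\in\mathcal H_N$,}
\begin{equation}
1-\E\,\bigl|\bra\psi e^{iH_\chi T}U(T)\ket\psi\bigr|^2\le
C\,\frac{r^2(\chi+\nu)^2T}{\chi\,\eta^6}\,\frac{\ln^6N}N .
\label{main}
\end{equation}

The pulses will last a time $\tau\sim\ln^2\!N/(\chi N)$, while $H_0$ has norm $\nu N$ on $\mathcal H_N$. They therefore cannot be treated as instantaneous. We cancel their leading interference with the hopping by following each red-sideband pulse with its mirror image on the blue sideband.

\medskip\noindent\textit{Proof.} \textit{(i) The sequence.} Lower $g$ until Eq.\ (\ref{gcond}) is an equality. Divide $T$ into $m$ cycles of length $2\tau$, and put
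\begin{equation}
X=\sqrt{N+1},\quad \epsilon=X^{-4},\quad \theta_j=\chi_j\tau,\quad Y=\sqrt{\chi\tau}\,X,\quad M=g\tau X=\frac{2Y^2}{1-\eta}.
\end{equation}
Let $Y_0=C_1\eta^{-1}\ln N$ and $m=\lfloor\chi TX^2/(2Y_0^2)\rfloor$. For large $N$ we have $Y_0\le Y\le\sqrt2\,Y_0$, and
\begin{equation}
1\le M\le C\eta^{-2}\ln^2N,\qquad M\le X,\qquad X^{-2}\le\chi\tau\le\tfrac12MX^{-2}.
\label{scales}
\end{equation}
If the absolute constant $C_1$ is large enough, the logarithmic term in Eq.\ (\ref{lemma}) is at most $2\eta Y$. Lemma 1 then supplies a pulse $u_j(t)$ for the angle $\theta_j$ that is accurate for $x\le X$ and lasts at most $\tau$. We pad it with idle time, and take $u_j=0$ if $\chi_j=0$. One cycle is
\begin{equation}
S_j(t)=\begin{cases}u_j(t)\,\sigma_j^-,&0\le t<\tau,\\ u_j(2\tau-t)\,\sigma_j^+,&\tau\le t\le2\tau .\end{cases}
\label{cycle}
\end{equation}
In each cycle, each $S_j$ is multiplied by an independent, uniformly random sign. In steps (ii) and (iii), all signs are $+$.

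\textit{(ii) The drive alone.} Let $D(t)$ be the propagator with $H_0$ omitted. We consider one ion, drop its index, and let $\Pi'$ project onto $\ket{\dn,n}$ with $n\le N$. Define
\begin{equation}
d(t)=D^\dagger aD-a=-i\int_0^tF(s)\,ds,\qquad F=D^\dagger SD .
\end{equation}
Since $a+d$ commutes with $F$, we have $[a,F]=-[d,F]$, and similarly for $a^\dagger$. With $\|F\|\le g$, this gives
\begin{equation}
\|d\|\le gt\le2M/X,\qquad \|[a,d]\|,\ \|[a^\dagger,d]\|\le g^2t^2\le4M^2/X^2 .
\label{dbound}
\end{equation}

The blue half acts on the doublet $(\ket{\dn,n},\ket{\up,n+1})$ with $x=\sqrt{n+1}$. Its generator at time $\tau+s$ is the transpose of that in Eq.\ (\ref{R}) at time $\tau-s$. Its propagator is therefore
\begin{equation}
\tilde R(s,x)=R(\tau-s,x)^*\,R(\tau,x)^{\sf T},
\label{mirror}
\end{equation}
where the star denotes entrywise conjugation. In particular $\tilde R(\tau,x)=R(\tau,x)^{\sf T}$, so
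\begin{equation}
\bigl\|\bigl[D(2\tau)-e^{-i\theta(2a^\dagger a+1)}\bigr]\Pi'\bigr\|\le2\epsilon .
\label{endpoint}
\end{equation}

Let $(p,q)$ and $(\tilde p,\tilde q)$ be the first columns of $R$ and $\tilde R$. The operator $\Pi'F(\tau-s)\Pi'$ takes $\ket{\dn,n}$ to $\ket{\dn,n-1}$ with weight
\begin{equation}
u(\tau-s)\;p^*(\tau-s,\sqrt{n-1})\;q(\tau-s,\sqrt n).
\label{wr}
\end{equation}
Up to an operator of norm at most $2g\epsilon$, $\Pi'F(\tau+s)\Pi'$ does the same with weight
\begin{equation}
e^{-i\theta}u(\tau-s)\;\tilde p(s,\sqrt{n+1})\;\tilde q^*(s,\sqrt n).
\label{wb}
\end{equation}
The functions $p$ and $\tilde p$ are even in $x$, and Duhamel's formula bounds their second derivatives by $(g\tau)^2$. They change by at most $(g\tau)^2/2$ when $x^2$ changes by one. Equation (\ref{mirror}) also gives $(\tilde p,\tilde q)(s,x)=e^{-i\theta x^2}(p^*,q^*)(\tau-s,x)+O(\epsilon)$. The weights (\ref{wr}) and (\ref{wb}) thus nearly coincide:
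\begin{equation}
\|\Pi'[F(\tau+s)-F(\tau-s)]\Pi'\|\le Cg\,[(g\tau)^2+\theta+\epsilon]\le CgM^2/X^2 .
\label{sym}
\end{equation}

For the ideal shift, the corresponding operators are $d^\chi=(e^{-i\theta t/\tau}-1)a$ and $F^\chi=(\theta/\tau)e^{-i\theta t/\tau}a$. The operator $F^\chi$ also obeys Eq.\ (\ref{sym}), because $\theta X/\tau\le g/2$. Integration by parts gives
\begin{equation}
\int_0^{2\tau}d(t)\,dt=\tau\,d(2\tau)+i\int_0^\tau s\,[F(\tau+s)-F(\tau-s)]\,ds ,
\end{equation}
and the same identity holds for $d^\chi$. Equation (\ref{endpoint}) implies $\|\Pi'[d(2\tau)-d^\chi(2\tau)]\Pi'\|\le4\epsilon X$. We conclude that
\begin{equation}
\Bigl\|\Pi'\int_0^{2\tau}(d-d^\chi)\,dt\;\Pi'\Bigr\|\le C\tau M^3/X^3 .
\label{cancel}
\end{equation}
This gains a factor $M^2/X^2$ over the direct estimate from Eq.\ (\ref{dbound}).

\textit{(iii) Hopping during one cycle.} Write $U=DG$ and $b_k=\sum_jh_{kj}a_j$. Then $i\dot G=(H_0+W)G$, where $W=W_1+W_2$ and
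\begin{equation}
W_1=\sum_{k\in I}(b_k^\dagger d_k+d_k^\dagger b_k),\qquad W_2=\sum_{j,k\in I}h_{jk}d_j^\dagger d_k .
\end{equation}
The operator $b_k$ maps $\mathcal H_N$ into itself. We have $\|b_k\Pi\|,\|b_k^\dagger\Pi\|\le\nu X$ and $\|\Pi[H_0,b_k^\dagger]\|\le\nu^2X$. Since $d_k$ acts on Ion $k$ only,
\begin{equation}
[b_k^\dagger,d_k]=h_{kk}[a_k^\dagger,d_k],\qquad [H_0,d_k]=[a_k^\dagger,d_k]\,b_k+b_k^\dagger\,[a_k,d_k].
\end{equation}
Together with Eq.\ (\ref{dbound}), these relations give
\begin{equation}
\|W\Pi\|\le Cr\nu M,\qquad\|\Pi W_2\Pi\|\le Cr\nu M^2/X^2,\qquad\|\Pi[H_0,W_1]\Pi\|\le Cr\nu^2M^2 .
\label{Wb}
\end{equation}
Two applications of Duhamel's formula yield
\begin{align}
e^{iH_0t}G(t)={}&1-i\int_0^te^{iH_0s}W(s)e^{-iH_0s}ds\nonumber\\
&-\int_0^t\!ds'\!\int_0^{s'}\!ds\;e^{iH_0s'}W(s')G(s')G(s)^\dagger W(s)e^{-iH_0s}.
\end{align}
We multiply on both sides by $\Pi$, which commutes with $H_0$. The first bound in Eq.\ (\ref{Wb}) controls the double integral, the second removes $W_2$, and the third removes the conjugation by $e^{iH_0s}$. Thus
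\begin{equation}
\Pi e^{2iH_0\tau}G(2\tau)\Pi=\Pi-i\int_0^{2\tau}\Pi W_1\Pi\,dt+O\bigl(r^2\nu^2\tau^2M^2+r\nu\tau M^2/X^2\bigr).
\label{dyson}
\end{equation}

For the ideal shift, $W_1$ and $W_2$ are number-conserving quadratic operators. Their one-phonon matrices have norms at most $2\nu\chi t$ and $\nu\chi^2t^2$. Equations (\ref{Wb}) and (\ref{dyson}) therefore hold in that case too. Since $\Pi b_k^\dagger d_k\Pi=\Pi b_k^\dagger\Pi d_k\Pi$, Eq.\ (\ref{cancel}) shows that the two first-order terms differ by at most $Cr\nu\tau M^3/X^2$. Including Eq.\ (\ref{endpoint}) for each ion and using Eq.\ (\ref{scales}), we find
\begin{align}
\mu&\equiv\bigl\|\Pi U(2\tau)\Pi-e^{-i\sum_j\theta_j}e^{-2iH_\chi\tau}\Pi\bigr\|\nonumber\\
&\le C\Bigl(\frac r{X^4}+r^2\nu^2\tau^2M^2+\frac{r\nu\tau M^3}{X^2}\Bigr)
\le C\tau\,\frac{r^2(\chi+\nu)^2}\chi\frac{M^3}{X^2}.
\label{mu}
\end{align}

\textit{(iv) Many cycles.} Changing the sign of $S_j$ conjugates the cycle by $\sigma_j^z$. For an input with all spins down, averaging over the signs therefore projects the output onto all spins down. This is a form of random decoupling \cite{viola}.

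The red half conserves the number of phonons plus the number of up spins, and the blue half conserves their difference. A cycle that starts and ends with all spins down thus cannot add phonons. By independence of the signs, $\E\,U(T)\Pi=[\Pi U(2\tau)\Pi]^m$. Telescoping gives $|\E\bra\psi e^{iH_\chi T}U(T)\ket\psi|\ge1-m\mu$. By Jensen's inequality, the infidelity is at most $2m\mu=T\mu/\tau$, which proves Eq.\ (\ref{main}). \done

The proof also shows that, at the end of every cycle, the mean squared distance from the ideal state (with the global phase above) is at most $2m\mu$. Because Eq.\ (\ref{mu}) is an operator bound, it covers inputs entangled with other systems, and the errors of consecutive sequences add.

\subsection*{Blocking all states with up to $N$ local phonons}

From here on, only Ion 1 is illuminated. The chain and $T$ are fixed as $N\to\infty$.

\medskip\noindent\textbf{Theorem 2.} \textit{(a) In any chain, the sequence of Theorem 1 with $\chi_1=\chi>\nu$ has}
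\begin{equation}
\limsup_{N\to\infty}\delta\le\frac{\kappa^2}{(\chi-\nu)^2}.
\label{upper}
\end{equation}
\textit{(b) For two identical ions, suppose also that $T\sqrt{\chi^2+\kappa^2}$ is a multiple of $2\pi$. Then every state in $\mathcal H_N$ is restored at time $T$, up to a known rotation $e^{i\phi(n_1+n_2)}$, with mean infidelity $O(\ln^6\!N/N)$.}

\noindent\textit{(c) For any chain, $T$, and $\delta_0>0$, there is a constant $\gamma$ with the following property. For all large $N$, a sequence with $g=\gamma\sqrt N$ has $\delta\le\delta_0$ and acts on $\mathcal H_N$ as $e^{i\phi n_1}\otimes U_\perp$, with mean infidelity $O(\ln^6\!N/N)$. Here $U_\perp$ is a known number-conserving linear transformation of the other modes.}

\medskip\noindent\textit{Proof.} The ideal evolution is linear, so it is determined by the one-phonon equations
\begin{equation}
i\dot c_1=\chi c_1+\bm v^\dagger\bm c,\qquad i\dot{\bm c}=h_\perp\bm c+\bm vc_1 .
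\label{one}
\end{equation}
Take $c_1(0)=1$ and $\bm c(0)=0$. The ideal leakage is $\sup_t|\bm c|^2$.

The true leakage exceeds this by at most $o(1)$. Indeed, a cycle changes the total phonon number by at most two, and there are $O(N)$ cycles, so the observables in Eq.\ (\ref{leak}) are bounded by $O(N)$. We may thus replace the state at the start of any cycle by the ideal one, with an error $o(N)$. During that cycle the total phonon number stays within two of $N$, and $\langle\sum_{j\ge2}n_j\rangle$ changes by $O(\nu N\tau)=o(N)$.

(a) Energy conservation in Eq.\ (\ref{one}) gives $\chi|\bm c|^2=2\,{\rm Re}(c_1^*\bm v^\dagger\bm c)+\bm c^\dagger h_\perp\bm c\le\kappa|\bm c|+\nu|\bm c|^2$. Hence $|\bm c|\le\kappa/(\chi-\nu)$.

(b) The two one-phonon frequencies differ by $\sqrt{\chi^2+\kappa^2}$. The one-phonon propagator at $T$ is therefore a multiple of the identity, and Theorem 1 applies.

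(c) It suffices to find a positive, piecewise constant $\chi(t)$, independent of $N$, with $\bm c(T)=0$ and $\sup_t|\bm c|^2<\delta_0$. The one-phonon propagator is then block diagonal at $T$, and we apply Theorem 1 to each piece.

Let $\Phi=\int_0^t\chi\,dt'$ and $c_1=e^{-i\Phi}\tilde c$. Equation (\ref{one}) becomes
\begin{equation}
i\dot{\tilde c}=\zeta^*\bm v^\dagger\bm c,\qquad i\dot{\bm c}=h_\perp\bm c+\zeta\bm v\tilde c ,
\label{avg}
\end{equation}
with $\zeta=e^{-i\Phi}$. For any function $\zeta$, the vector $\bm c$ stays in $\mathcal V={\rm span}\{h_\perp^k\bm v:k\ge0\}$.

Consider first the trial function $\zeta_{\bm w}(t)=\bm v^\dagger e^{ih_\perp(T-t)}\bm w$, with $\bm w\in\mathcal V$ and $|\bm w|\le w_0$. It gives $|\bm c|\le J^2Tw_0$ and
\begin{equation}
i\bm c(T)=\Gamma\bm w+O(|\bm w|^3),\qquad \Gamma=\int_0^Te^{-ih_\perp s}\bm v\bm v^\dagger e^{ih_\perp s}ds .
\end{equation}
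The matrix $\Gamma$ is positive definite on $\mathcal V$. For small $w_0$, we thus have $\sup_t|\bm c|^2<\delta_0$ on the ball $|\bm w|\le w_0$ and ${\rm Re}[i\bm w^\dagger\bm c(T)]>0$ on its boundary.

To imitate $\zeta_{\bm w}$, divide $T$ into periods of length $2\pi/\omega$. In each period, let $\Phi$ advance linearly by $\pi/2$ in each of four steps, of durations $(\pi/2\omega)(1+\xi_1,\,1+\xi_2,\,1-\xi_1,\,1-\xi_2)$. The period average of $e^{i\Phi}$ is $(1+i)(\xi_1+i\xi_2)/\pi$. We choose $\xi_1,\xi_2$ so that this equals $\zeta_{\bm w}^*$ at the start of the period. For small $w_0$ we have $|\xi_{1,2}|\le1/2$, so $0<\chi\le2\omega$.

Now $\int_0^t(e^{-i\Phi}-\zeta_{\bm w})\,dt'=O(1/\omega)$. Integration by parts in Duhamel's formula shows that the two solutions of Eq.\ (\ref{avg}) differ by $O(1/\omega)$, uniformly in $t$ and $\bm w$. Both strict inequalities therefore persist for some finite $\omega$. The continuous field $\bm w\mapsto i\bm c(T)$ points outward on the boundary of the ball, so it has a zero by Brouwer's theorem. \done

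\subsection*{Bounding the leakage for an arbitrary drive}

We now show that Eq.\ (\ref{upper}) cannot be improved at leading order. Simultaneous red and blue sidebands, detunings, and carrier pulses are all allowed.

\medskip\noindent\textbf{Theorem 3.} \textit{Let $\chi_0=g/(2\sqrt N)$ and $T\ge\pi/\chi_0$. Every drive of the form (\ref{H}) and (\ref{S}) on Ion 1 with $\delta\le1$ satisfies}
\begin{equation}
\sqrt\delta+\frac2{\sqrt N}\ \ge\ \frac\kappa{\chi_0}\Bigl[1-C\Bigl(\delta+\frac1{\sqrt N}+\frac\nu{\chi_0}\Bigr)\Bigr].
\label{lower}
\end{equation}

\noindent\textit{Proof.} \textit{(i) Classical paths.} We use the flow of the Husimi function \cite{skodje}. Let $\Psi(\bm\alpha)=\braket{\bm\alpha|\psi}$ be the spinor obtained by projecting the state onto a normalized coherent state. The Husimi density is proportional to $Q=\Psi^\dagger\Psi$. The term $H_0$ transports $Q$ with velocity $-ih\bm\alpha$, and $K_1$ leaves it unchanged.

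For the sideband term, write $\alpha=\alpha_1$ and $\mathcal J=\Psi^\dagger S\Psi$. We have $\bra{\bm\alpha}a_1^\dagger\ket\psi=\alpha^*\Psi$, $\bra{\bm\alpha}a_1\ket\psi=(\partial_{\alpha^*}+\alpha/2)\Psi$, and $\partial_{\alpha^*}\Psi^\dagger=-(\alpha/2)\Psi^\dagger$. The contribution of this term to $\partial_tQ$ is then
\begin{equation}
2\,{\rm Im}\bigl(\alpha^*\mathcal J+\alpha\mathcal J^*+\partial_{\alpha^*}\mathcal J^*\bigr)
=-\partial_\alpha(-i\mathcal J)-\partial_{\alpha^*}(i\mathcal J^*).
\end{equation}
This is transport with velocity $-i\mathcal J/Q$, and $|\mathcal J|\le g|\Psi_\up||\Psi_\dn|\le gQ/2$.

The superposition principle (Ref.\ \cite{ags}, Theorem 8.2.1) states the following. If a weakly continuous family of probability measures solves a continuity equation whose velocity is square integrable over the measures and time, then the family gives the one-time laws of a random, absolutely continuous integral curve of that velocity. The integrability holds here because the mean phonon number is bounded on $[0,T]$. There is thus a random path $\bm\alpha(t)$ that has the Husimi distribution at every time and obeys
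\begin{equation}
\dot{\bm\alpha}=-ih\bm\alpha+f(t)\,\bm e_1,\qquad|f|\le g/2 ,
\label{path}
\end{equation}
where $\bm e_1=(1,0,\dots,0)^{\sf T}$. No semiclassical approximation is involved. For a randomized drive we mix the path laws. Below, $\E$ is the average over paths.

\textit{(ii) Moments.} Put $z=\alpha_1/\sqrt N$, $\rho=|z|$, and $y=\bm v^\dagger\bm\alpha_\perp/(J\sqrt N)$, where $\bm\alpha_\perp=(\alpha_2,\alpha_3,\dots)^{\sf T}$. Husimi moments are antinormally ordered, so $\E|y|^2\le\delta+1/N$.

The law of $|\alpha_1|^2$ is a mixture of gamma distributions of mean and variance $n+1$, weighted by the distribution of $n_1$. Hence $\E\bigl||\alpha_1|^2-N\bigr|\le\delta N+1+\sqrt{2N+1}$, and
\begin{equation}
\E|\rho-1|\le\E|\rho^2-1|\le\beta\equiv\delta+3/\sqrt N .
\end{equation}
Equation (\ref{path}) gives $|\dot z|\le\chi_0+J|y|$ and
\begin{equation}
y(t)=y_0(t)-iJ\int_0^tk(t-s)z(s)\,ds,\qquad k(s)=\bm v^\dagger e^{-ih_\perp s}\bm v/J^2 .
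\label{yeq}
\end{equation}
Here $|k(s)-1|\le\nu s$, and the freely evolving vacuum term has $\E|y_0|^2=1/N$.

\textit{(iii) Half a turn.} The amplitude $z$ cannot turn fast enough to cancel the integral in Eq.\ (\ref{yeq}). We show this with the midpoint projection used in Schur's comparison theorem for curves. Let $t_*=\pi/\chi_0$. Let $\hat z$ be the direction of $z(t_*/2)$, chosen arbitrarily if $z(t_*/2)=0$, and let $\varphi\in[0,\pi]$ be the angle between $z$ and $\hat z$.

The function $\Theta(z)=[1-(1-\rho)_+^2]\,\varphi$, where $(s)_+=\max(s,0)$, vanishes at $z(t_*/2)$. Its local Lipschitz constant is at most $1+8(1-\rho)_+\le9$. Integrating along the path gives $\varphi(s)\le\chi_0|s-t_*/2|+\mathcal E(s)$, with
\begin{equation}
\mathcal E(s)=\pi|1-\rho(s)|+\Bigl|\int_{t_*/2}^s\bigl(8\chi_0|1-\rho|+9J|y|\bigr)ds'\Bigr|,
\qquad \E\,\mathcal E(s)\le C\Bigl(\beta+\frac\nu{\chi_0}\Bigr)
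\end{equation}
for $0\le s\le t_*$. It follows that
\begin{equation}
{\rm Re}[\hat z^*z(s)]\ge\cos[\chi_0(s-t_*/2)]-\mathcal E(s)-|1-\rho(s)| .
\end{equation}
The cosine integrates to $2/\chi_0$ over $[0,t_*]$. Replacing $k$ by 1 in Eq.\ (\ref{yeq}) costs at most $J\nu t_*^2(1+\beta)$ on average. Therefore
\begin{equation}
\E|y(t_*)|\ge\frac{2J}{\chi_0}\Bigl[1-C\Bigl(\beta+\frac\nu{\chi_0}\Bigr)\Bigr]-\frac1{\sqrt N}.
\end{equation}
The left-hand side is at most $\sqrt\delta+1/\sqrt N$, which proves Eq.\ (\ref{lower}). \done

The two bounds match. Let $g_{\min}$ be the infimum of the couplings for which some drive on Ion 1 has leakage at most $\delta_0$. For any fixed chain and $T$,
\begin{equation}
g_{\min}=[2+o(1)]\,\kappa\sqrt{N/\delta_0},
\label{law}
\end{equation}
where $N\to\infty$ is taken first and $\delta_0\to0$ second.

The upper bound follows from Theorem 2(a) with $\chi=\nu+(1+\eta)\kappa/\sqrt{\delta_0}$ and $\eta$ arbitrarily small. For the lower bound, note that a drive satisfying Eq.\ (\ref{S}) for some $g$ also satisfies it for any larger $g$. It is therefore enough to apply Theorem 3 with $\chi_0=(1-\eta)\kappa/\sqrt{\delta_0}$, which excludes $\delta\le\delta_0$ for small $\delta_0$ and large $N$.

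For two ions, rounding $\chi$ up to a value allowed by Theorem 2(b) changes it by $O(1/T)$. Restoring every state then costs nothing beyond Eq.\ (\ref{law}) at leading order.

\subsection*{Pinning the phonon number at all times}

Finally, we show that no pulse shaping brings the original form of the blockade to this scaling.

\medskip\noindent\textbf{Theorem 4.} \textit{Let two identical ions start in $\ket{n,n}$, with $N=2n\ge2$ and any internal state, and let Ion 1 be driven arbitrarily. If Ion 2 still has $n$ phonons with probability at least $0.9$ at $t=2/(\kappa N)$, then $g\ge\kappa N^{3/2}/14$.}

\medskip\noindent\textit{Proof.} Write $U=DG$ as before. The factor $D$ does not act on Ion 2, and $\|d(s)\|\le gs$ holds for every drive. On states with $N$ phonons, $W(s)=J(a_2^\dagger d+d^\dagger a_2)$ has norm at most $2Jgs\sqrt{N+1}$. Thus $\|(G-e^{-iH_0t})\psi\|\le2g\sqrt{N+1}/(\kappa N^2)$.

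On the same states $\|H_0t\|\le1$, and in $\ket{n,n}$ we have $\langle(H_0t)^2\rangle=2n(n+1)/N^2\ge1/2$. The odd moments of $H_0$ vanish, so the undriven survival amplitude is $\langle\cos H_0t\rangle$. It lies in $[0,37/48]$, because $0\le\cos s\le1-11s^2/24$ for $|s|\le1$. Hence $\sqrt{0.9}\le37/48+2g\sqrt{N+1}/(\kappa N^2)$. The claim follows from $N+1\le3N/2$. \done

\section*{Discussion}

The results can be compared through the number of phonons that a given ratio $g/\kappa$ allows. A blockade that pins Fock states, as in Ref.\ \cite{source}, is limited to $N=O[(g/\kappa)^{2/3}]$ by Theorem 4. For the dispersive shift $\chi=g^2/\Delta$ used in Ref.\ \cite{shen}, the next order of perturbation theory is a Kerr term of size $\chi^3n^2/g^2$. Keeping its phase small during a $\pi$ shift with $\chi\gtrsim\kappa$ gives the estimate $N\lesssim g/\kappa$. The present sequences reach $N\simeq\delta(g/2\kappa)^2$. They are compatible with Theorem 4 because they allow a small, reversible exchange of phonons at intermediate times.

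The scale $g\sim\kappa\sqrt N$ is familiar from the self-trapping of a population imbalance in JC dimers \cite{schmidt}. That effect does not restore an unknown quantum state. Theorem 2 shows that arbitrary states, including truncated coherent, squeezed, and entangled states, can be kept at this scale. This answers the question of Ref.\ \cite{source} for large $N$, with the internal state returning to $\ket\dn$ after each cycle.

Lemma 1 is related to the QSP synthesis of polynomial phases of a quadrature \cite{yang}. The JC problem differs in that only rotations linear in $\sqrt n$ about equatorial axes are available, which Eq.\ (\ref{euler}) overcomes. With $\theta=\pi/2$, the lemma gives a relative phase proportional to $(-1)^n$ between the two internal states, for all $n\le N$, in a time $[\pi\sqrt N+O(\ln(N/\epsilon))]/g$. Placed between two carrier $\pi/2$ pulses, this is a parity mapping. Its leading duration equals the Lamb--Dicke speed limit that Ref.\ \cite{ryan} derives for sequences without carrier pulses.

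The results have several limitations. They concern the model (\ref{H}), which requires $\eta_{\rm LD}^2N\ll1$ for the Lamb--Dicke parameter and $g\sqrt N$ well below the trap frequency. Corrections to the model, heating, and laser noise are not included. The constants and logarithms in Eq.\ (\ref{main}) are not optimized, so that bound is informative only at very large $N$ and establishes no advantage at the parameters of existing two-phonon experiments. For more than two ions, the sharp constant is proved for the leakage, while restoration is proved with an unspecified constant independent of $N$. The lower bounds assume a single illuminated ion and do not apply to direct modulation of the trap potential \cite{nishi}.

\section*{Conclusions}

We have shown that resonant sideband pulses can block hopping for all states with up to $N$ local phonons, and restore the blocked mode, at a coupling proportional to $\sqrt N$. For large $N$ and small leakage $\delta$, the capacity of a sideband blockade is $\delta g^2/(4\kappa^2)$ phonons.

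\begin{thebibliography}{99}
\bibitem{porras} D. Porras and J. I. Cirac, Phys. Rev. Lett. \textbf{93}, 263602 (2004).
\bibitem{shen} C. Shen, Z. Zhang, and L.-M. Duan, Phys. Rev. Lett. \textbf{112}, 050504 (2014).
\bibitem{yuri} T. Yuri, Y.-X. Chen, and K. Toyoda, arXiv:2611.13967.
\bibitem{debnath} S. Debnath \textit{et al.}, Phys. Rev. Lett. \textbf{120}, 073001 (2018).
\bibitem{source} R. Ohira, S. Kume, K. Takayama, S. Muralidharan, H. Takahashi, and K. Toyoda, arXiv:2003.03962.
\bibitem{polariton} R. Ohira, S. Kume, H. Takahashi, and K. Toyoda, arXiv:2103.05253.
\bibitem{dd} R. Ohira, S. Kume, and K. Toyoda, arXiv:2112.14082.
\bibitem{nishi} T. Nishi, K. Yamanouchi, R. Saito, and T. Mukaiyama, arXiv:2410.12286.
\bibitem{huang} J. Huang, E. Kasaba, T. J. DiNapoli, T. Roy, and S. Chakram, arXiv:2605.18658.
\bibitem{low} G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X \textbf{6}, 041067 (2016); G. H. Low and I. L. Chuang, Phys. Rev. Lett. \textbf{118}, 010501 (2017).
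\bibitem{gilyen} A. Gily\'en, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.
\bibitem{fong} P.-T. Fong and H.-K. Lau, arXiv:2508.20261.
\bibitem{majumdar} A. Majumdar, J. M. Martyn, Y. Liu, and N. Wiebe, arXiv:2606.26085.
\bibitem{ryan} J. M. Ryan \textit{et al.}, arXiv:2612.08274.
\bibitem{viola} L. Viola and E. Knill, Phys. Rev. Lett. \textbf{94}, 060502 (2005).
\bibitem{skodje} R. T. Skodje, H. W. Rohrs, and J. VanBuskirk, Phys. Rev. A \textbf{40}, 2894 (1989).
\bibitem{ags} L. Ambrosio, N. Gigli, and G. Savar\'e, \textit{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. (Birkh\"auser, Basel, 2008).
\bibitem{schmidt} S. Schmidt, D. Gerace, A. A. Houck, G. Blatter, and H. E. T\"ureci, Phys. Rev. B \textbf{82}, 100507(R) (2010).
\bibitem{yang} Z. Yang, S. Jin, Z.-W. Liu, and X. Wang, arXiv:2609.09132.
\end{thebibliography}

\end{document}
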